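\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Fourier interpolation from quadratic sets and number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a discrete subset of $\R^d$ \emph{quadratic} if it is the set where finitely many real polynomials of degree at most two take integer values. The nodes $\pm\sqrt n$ of the Radchenko--Viazovska formula form such a set, as do the square roots of an ideal in any number field. We prove that a Fourier interpolation formula with quadratic nodes and coefficients of sub-Gaussian growth exists in $\R^d$ if and only if $d\le 2$. The obstruction is topological and makes no reference to the density or the arithmetic of the nodes. It comes from a sharp lower bound for the dimension of the set of pairs of zero divisors in a commutative real algebra, which strengthens a theorem of Hopf.

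We then give a formula that does exist over every number field. If the field has $r$ archimedean places, a function can be stably recovered from the values of its Schr\"odinger evolution at $r+1$ times on the square root of the inverse different. Stable recovery from $r$ times is impossible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how far the modular approach to Fourier interpolation extends to non-radial functions of several variables. We say that two discrete sets $A,B\subset\R^d$ \emph{carry an interpolation formula} (of order $m\ge0$) if there are functions $u_{a,\nu},\tilde u_{b,\nu}$ such that
\begin{equation}\label{eq:formula}
f(x)=\sum_{|\nu|\le m}\Big(\sum_{a\in A}\partial^\nu f(a)\,u_{a,\nu}(x)+\sum_{b\in B}\partial^\nu\widehat f(b)\,\tilde u_{b,\nu}(x)\Big)
\end{equation}
for all $f\in\Ss(\R^d)$ and $x\in\R^d$, and such that, for every $\varepsilon>0$,
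\begin{equation}\label{eq:growth}
|u_{a,\nu}(x)|\le C_\varepsilon e^{\varepsilon(|a|^2+|x|^2)},\qquad |\tilde u_{b,\nu}(x)|\le C_\varepsilon e^{\varepsilon(|b|^2+|x|^2)}.
\end{equation}
In particular, coefficients of polynomial growth are allowed.

The basic example is due to Radchenko and Viazovska \cite{RV}, with $d=1$ and $A=B=\{x: x^2\in\Z\}$. Modular forms also give formulas for radial functions in dimensions $8$ and $24$ \cite{CKMRV}, and formulas that use the restrictions of $f$ and $\widehat f$ to whole spheres \cite{S}. By analytic arguments, Kulikov, Nazarov and Sodin \cite{KNS} obtained formulas for all sufficiently dense pairs on the line. Discrete uniqueness sets in higher dimensions were found by Ramos and Stoller \cite{RSt}, by Viazovska \cite{V} and by Adve \cite{A}. Adve's sets have $O(R^{2d})$ points in the ball of radius $R$.

Modular forms enter \cite{RV} because the nodes are the points where the multiplier $e^{2\pi i x^2}$ equals one, and this multiplier generates, together with the Fourier transform, a small group of operators; see also \cite{GV}. Radchenko and Stoller \cite{RS} looked for an analogue based on Hilbert modular forms. For a totally real field $K\ne\Q$ the candidate nodes are the componentwise square roots of the inverse different $\Oo_K^\vee$, and they proved that this set is not even a uniqueness set. For componentwise square roots of other lattices they ruled out a formula provided a certain subgroup of $\mathrm{PSL}_2(\R)^d$ is discrete, using arithmeticity and Margulis' normal subgroup theorem \cite[Props.~4.2, 4.3]{RS}. They suggested that the discreteness assumption may be unnecessary.

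Two questions remain. Can some other family of quadratic multipliers succeed where the Hilbert modular ones fail? And is there any interpolation formula on the square root of $\Oo_K^\vee$? We show that the answer to the first is no for $d\ge3$, and that the answer to the second is yes, once more than two cusps are used.

\subsection{Statement of the non-existence result}
A \emph{quadratic set} is a discrete set of the form
\[
A=\{x\in\R^d: P_1(x),\dots,P_k(x)\in\Z\},
\]
where $k$ is arbitrary and the $P_i$ are real polynomials of degree at most two. The functions $e^{2\pi iP_i}$ are the multipliers by which translations act in the Weil representation of the Jacobi group. The definition thus covers the discrete node sets attached to Hilbert, Bianchi or Jacobi forms. It imposes no rationality on the $P_i$, and their quadratic parts need not be simultaneously diagonalizable.

\begin{theorem}\label{thm:main}
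Let $d\ge3$ and $m\ge0$, and let $A\subset\R^d$ be a quadratic set. Let $B\subset \R^d$ be a quadratic set, or any set with $O(R^{2d})$ points in the ball of radius $R$. Then $A$ and $B$ carry no interpolation formula of order $m$. Moreover, there are $c>0$ and, for all large $R$, functions $f_R\in\Ss(\R^d)$ with $\|f_R\|_2=1$ such that
\begin{equation}\label{eq:small}
|\partial^\nu f_R(a)|\le e^{-c(R^2+|a|^2)},\qquad |\partial^\nu\widehat{f_R}(b)|\le e^{-c(R^2+|b|^2)}
\end{equation}
for all $a\in A$, $b\in B$ and $|\nu|\le m$.
\end{theorem}

Together with the case $r=1$ of Theorem \ref{thm:positive} below, this gives the following.

\begin{corollary}
Some pair of quadratic sets in $\R^d$ carries an interpolation formula if and only if $d\le2$.
\end{corollary}

In the plane, the quadratic part of the map defining the nodes must be $z\mapsto z^2$, up to linear changes of coordinates (Remark \ref{rem:plane}). In particular, componentwise square roots of lattices carry no formula for any $d\ge2$, whether or not the associated group is discrete.

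\subsection{Zero divisors}
A homogeneous quadratic map $Q:\R^d\to\R^d$ can be written as $Q(x)=\beta(x,x)$ with $\beta$ symmetric and bilinear. In other words, $Q$ is the squaring map of a commutative, not necessarily associative, algebra. Its Jacobian determinant $J_Q$ is a form of degree $d$, and we put
\begin{equation}\label{eq:V}
V(Q):=\big|\{x\in\R^d:|J_Q(x)|<1\}\big|=\frac1d\int_{S^{d-1}}\frac{d\sigma}{|J_Q|}\in(0,\infty].
\end{equation}
As $|J_Q|$ is the local density of $Q^{-1}(\Z^d)$, the number $V(Q)$ measures the region in which the nodes are sparse. We will see that an interpolation formula forces $V(Q)<\infty$. Theorem \ref{thm:main} therefore rests on the following result.

\begin{theorem}\label{thm:algebra}
Let $d\ge3$ and let $\beta:\R^d\times\R^d\to\R^d$ be symmetric and bilinear. Then the real algebraic set
\[
Z:=\{([x],[y])\in\Pp^{d-1}\times\Pp^{d-1}:\beta(x,y)=0\}
\]
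has dimension at least $d-2$. Consequently $V(Q)=\infty$ for every homogeneous quadratic map $Q:\R^d\to\R^d$.
\end{theorem}

The bound $d-2$ is attained by componentwise multiplication. Hopf's theorem on commutative division algebras \cite{H2} says that $Z$ is non-empty, that is, that $J_Q$ has a non-trivial zero. This would not be enough for us: the quartic $(x_1^2+x_2^2+x_3^2)|x|^2$ has zeros on $S^3$, but its reciprocal is integrable there. We obtain the dimension bound by applying the arguments of \cite{H1,H2} to generic subspaces.

\subsection{Number fields and an interpolation result}\label{sec:intro-positive}
Let $E=E_1\times\dots\times E_r$, where each $E_j$ is $\R$ or $\C$. We regard $E$ as a ring and as a Euclidean space of dimension $d=d_1+\dots+d_r$, where $d_j=\dim_\R E_j$. For a lattice $\Lambda\subset E$, the set $\sqrt\Lambda:=\{x\in E:x^2\in\Lambda\}$ is quadratic. Define operators $U_t$ by
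\[
\widehat{U_tf}(\xi)=e^{-\pi it|\xi|^2}\widehat f(\xi)\quad(t\in\R),\qquad U_\infty f=\widehat f.
\]
Thus $U_tf$ is the free Schr\"odinger evolution of $f$, and the usual pair $(f,\widehat f\,)$ corresponds to $t=0,\infty$. Let $\Hh$ be the completion of $\Ss(E)$ in the norm
\begin{equation}\label{eq:norm}
\|f\|_\Hh^2:=\sum_{|\nu_1|,\dots,|\nu_r|\le2}\int_E|\partial_{x_1}^{\nu_1}\cdots\partial_{x_r}^{\nu_r}f(x)|^2\prod_{j=1}^r\jb{x_j}^{4-2|\nu_j|}\,dx,
\end{equation}
where $\jb{y}=(1+|y|^2)^{1/2}$, and put $\omega(x):=\prod_j\jb{x_j}^{4-d_j}$.

\begin{theorem}\label{thm:positive}
Let $T\subset\R\cup\{\infty\}$ have $r+1$ elements. There is $\delta=\delta(E,T)>0$ such that, for every lattice $\Lambda\subset E$ of covering radius at most $\delta$,
\begin{equation}\label{eq:frame}
\|f\|_\Hh^2\asymp\sum_{t\in T}\sum_{a\in\sqrt\Lambda}\omega(a)\,|U_tf(a)|^2,\qquad f\in\Hh.
\end{equation}
There are functions $u_{t,a}\in\Hh$ with $\|u_{t,a}\|_\infty\lesssim\|u_{t,a}\|_\Hh\lesssim\omega(a)^{1/2}$ such that, for all $f\in\Hh$,
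\begin{equation}\label{eq:expansion}
f=\sum_{t\in T}\sum_{a\in\sqrt\Lambda}U_tf(a)\,u_{t,a}.
\end{equation}
The series converges in $\Hh$ and uniformly, and it converges absolutely if $f\in\Ss(E)$.
\end{theorem}

\begin{corollary}\label{cor:fields}
For every $d$ there is an even integer $\tau>0$ with the following property. Let $K$ be any number field of degree $d$, with $r$ archimedean places. Then \eqref{eq:frame} and \eqref{eq:expansion} hold for $E=K\otimes_\Q\R$, $\Lambda=\Oo_K^\vee$ and $T=\{0,\tau,\dots,r\tau\}$.
\end{corollary}

The number $r+1$ is optimal. With $r$ times, \eqref{eq:frame} fails for all nodes and weights, and for product lattices even uniqueness fails (Proposition \ref{prop:optimal}).

For $E=\R$, a result of this kind with the sharp density is proved in \cite{KNS}, and we borrow from there the idea of absorbing the error in a Poincar\'e inequality. The case $E=\C$ is close to \cite[Thm.~1.6]{A}, where wave packets are also used. For one-dimensional Schr\"odinger equations sampled at two times, see \cite{JPR}. Our contribution is the case $r\ge2$, in which the nodes thin out along the subspaces $x_j=0$.

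\subsection{What remains open}
Theorem \ref{thm:main} gives exponentially small samples. We do not prove that every pair of quadratic sets with $d\ge3$ admits a non-zero Schwartz function whose samples vanish exactly. Also, \eqref{eq:growth} asks for some uniformity in $x$, whereas \cite[\S4.1]{RS} assumes polynomial growth in the node for each fixed $x$, so neither hypothesis contains the other. We do not claim that \eqref{eq:expansion} is free of redundancy. Finally, for a field with $r\ge3$, we do not know whether three times can suffice for a formula on the square root of an ideal if one gives up \eqref{eq:frame}.

\subsection{Some notation}
We use $\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$. We write $|S|$ for Lebesgue measure, $\#S$ for cardinality and $\Pp^n$ for real projective space. The relation $X\lesssim Y$ means $X\le CY$ with a constant $C$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. For $p,q\in\R^d$ we put
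\begin{equation}\label{eq:gauss}
\varphi_{p,q}(x):=e^{2\pi iq\cdot x}e^{-\pi|x-p|^2},\qquad\text{so that}\qquad\widehat{\varphi_{p,q}}=e^{2\pi ip\cdot q}\varphi_{q,-p}.
\end{equation}

\section{Proof of Theorem \ref{thm:algebra}}

We use the dimension theory of semialgebraic sets \cite[\S\S2.8, 2.9]{BCR}. In particular, a set of dimension $e$ contains a smooth semialgebraic submanifold of dimension $e$. We also use the following general position principle: in a semialgebraic family of subsets of codimension $c$ in a manifold, parametrized by a set of dimension less than $c$, the members do not cover the manifold. Recall that in the Grassmannian of $k$-dimensional subspaces of $\R^d$, those containing a given $l$-dimensional subspace have codimension $l(d-k)$.

In the next two subsections we assume $\dim Z\le d-3$ and derive a contradiction.

\subsection{Dimensions that are not powers of two}
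Choose $0<i<d$ such that $\binom di$ is odd, and consider pairs of subspaces $W,W'\subset\R^d$ of dimensions $i+1$ and $d-i+1$. For a given $([x],[y])$, the pairs with $x\in W$ and $y\in W'$ have codimension
\[
(d-i-1)+(i-1)=d-2>\dim Z.
\]
Hence some product $\Pp(W)\times\Pp(W')\cong\Pp^i\times\Pp^{d-i}$ is disjoint from $Z$.

This violates the Stiefel--Hopf condition \cite{H1}. Indeed, let $L,L'$ be the duals of the tautological line bundles of the two factors, with first Stiefel--Whitney classes $h,h'$. Then $\beta$ defines a nowhere vanishing section of $(L\otimes L')^{\oplus d}$, whereas the top Stiefel--Whitney class of this bundle is
\[
(h+h')^d=\tbinom di\,h^i\,h'^{\,d-i}\ne0\quad\text{in } H^d(\Pp^i\times\Pp^{d-i};\Z/2\Z).
\]

\subsection{Powers of two}
Let $d=2n$, where $n\ge2$ is a power of two. We look for a single subspace $W$ of dimension $n+1$ on which $\beta$ has no zero divisors. The diagonal points of $Z$ impose fewer conditions on $W$ than the others, so we first need a better bound for
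\[
X:=\{[x]\in\Pp^{d-1}:\beta(x,x)=0\}.
\]

\begin{lemma}\label{lem:diagonal}
If $X$ is non-empty, then $\dim Z\ge2\dim X$.
\end{lemma}
\begin{proof}
Let $X_0\subset X$ be a smooth semialgebraic submanifold of dimension $e=\dim X$, and let $Y\subset\R^d\smallsetminus\{0\}$ be the cone over it. Differentiating $\beta(x,x)=0$ along $Y$ gives $\beta(x,y)=0$ for all $y$ in the $(e+1)$-dimensional space $T_xY$. So the fibre of $Z$ over each point of $X_0$ contains a copy of $\Pp^e$.
\end{proof}

Since $\dim Z\le2n-3$, we get $\dim X\le n-2$. Among subspaces of dimension $n+1$, those containing a given line have codimension $n-1>\dim X$, and those containing two given distinct lines have codimension $2n-2>\dim Z$. We can therefore choose $W$ of dimension $n+1$ such that
\begin{equation}\label{eq:nonsingular}
\beta(x,y)\ne0\quad\text{for all non-zero }x,y\in W.
\end{equation}

Following Hopf \cite{H2}, consider the smooth map
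\[
\Pp(W)\to S^{2n-1},\qquad[x]\mapsto\beta(x,x)/|\beta(x,x)|.
\]
It is injective, because $\beta(x,x)=\lambda^2\beta(y,y)$ gives $\beta(x-\lambda y,x+\lambda y)=0$, and so $[x]=[y]$ by \eqref{eq:nonsingular}. It is an immersion, because $\beta(x,y)=\lambda\beta(x,x)$ gives $y=\lambda x$. It is not surjective, as $n<2n-1$. We have thus embedded $\Pp^n$ smoothly in $\R^{2n-1}$.

No such embedding exists when $n$ is a power of two. The normal bundle would have rank $n-1$ and total Stiefel--Whitney class $(1+h)^{-n-1}=1+h+\dots+h^{n-1}$. But the top class of the normal bundle of a closed submanifold of Euclidean space vanishes \cite[Cor.~11.4]{MS}. This completes the proof that $\dim Z\ge d-2$.

\subsection{Conclusion}
For $\varepsilon>0$, let $v(\varepsilon)$ be the measure of
\[
\{(x,y)\in S^{d-1}\times S^{d-1}:|\beta(x,y)|\le\varepsilon\}.
\]
The Lipschitz map $\beta$ vanishes on a submanifold of $S^{d-1}\times S^{d-1}$ of codimension at most $d$. Hence $v(\varepsilon)\gtrsim\varepsilon^d$ for $\varepsilon\le1$.

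We have $J_Q(x)=2^d\det\beta(x,\cdot)$. So the set $\{y\in\R^d:|\beta(x,y)|\le1\}$ has measure $c_d/|J_Q(x)|\in(0,\infty]$, with $c_d>0$ depending only on $d$. Integrating over $x\in S^{d-1}$ and using polar coordinates for $y$, we obtain
\[
c_d\int_{S^{d-1}}\frac{d\sigma}{|J_Q|}=\int_0^\infty\rho^{d-1}v(1/\rho)\,d\rho\gtrsim\int_1^\infty\frac{d\rho}\rho=\infty.
\]
By \eqref{eq:V}, this proves Theorem \ref{thm:algebra}. \qed

\section{Proof of Theorem \ref{thm:main}}

We compare the number of nodes in two regions $RS$ and $R\Sigma$ with the number of independent functions concentrated on $RS$ whose Fourier transforms are concentrated on $R\Sigma$. Such comparisons go back to Landau \cite{L}. Kulikov \cite{K} applied them to Fourier interpolation on the line; see also \cite{Z}. Balls give no obstruction when the nodes are dense, and we will instead take for $S$ a long thin region along the zero set of the Jacobian.

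By a \emph{figure} we mean a non-empty finite union of closed cubes with disjoint interiors. For a figure $S$ and a set $A\subset\R^d$, put
\[
D_A(S):=\limsup_{R\to\infty}R^{-2d}\,\#(A\cap RS).
\]
In the first two subsections, $d\ge1$ is arbitrary.

\subsection{Counting the nodes}
\begin{lemma}\label{lem:count}
Let $A\subset\R^d$ be a quadratic set. Then $A$ has $R^{O(1)}$ points in the ball of radius $R\ge2$. Moreover, there are a homogeneous quadratic map $Q_A:\R^d\to\R^d$, possibly zero, and a closed null set $N_A$ such that
\[
D_A(S)\le\int_S|J_{Q_A}(x)|\,dx
\]
for every figure $S$ disjoint from $N_A$.
\end{lemma}
\begin{proof}
Write $A=P^{-1}(\Z^k)$. On the ball of radius $R$, the map $P$ takes $O(R^{2k})$ values in $\Z^k$. The fibre over each is discrete, so it has at most $2\cdot3^{d-1}$ points, by Milnor's bound for the number of components of a set defined by equations of degree at most two \cite{M}. This proves the first claim.

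We may assume that $P$ is not constant, since otherwise $A$ is empty. Let $\varrho$ be the maximal rank of the differential of $P$, and let $\Delta$ be a $\varrho\times\varrho$ minor that is not the zero polynomial. Let $N_A$ be the zero set of the homogeneous part of $\Delta$ of highest degree. If $S\cap N_A=\emptyset$, then $\Delta$ has no zeros on $RS$ for large $R$. If $\varrho<d$, the fibres of $P$ through points of $RS$ then have positive dimension, by the constant rank theorem. So $A\cap RS=\emptyset$, and we take $Q_A=0$.

Suppose that $\varrho=d$. From now on let $P$ denote only the $d$ components that occur in $\Delta$, and let $Q=Q_A$ be the homogeneous part of $P$ of degree two. The maps $P_R(x):=R^{-2}P(Rx)$ converge to $Q$ in $C^1$ on compact sets, and they send $R^{-1}A$ into $R^{-2}\Z^d$. For a cube $C$, the set $P_R(C)$ eventually lies in any given neighbourhood of the compact set $Q(C)$. Therefore
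\begin{equation}\label{eq:values}
\limsup_{R\to\infty}R^{-2d}\,\#\big(R^{-2}\Z^d\cap P_R(C)\big)\le|Q(C)|\le\int_C|J_Q|.
\end{equation}

If $J_Q\equiv0$, the right side is zero. By B\'ezout's theorem, each fibre of $P$ has at most $2^d$ points at which $\Delta\ne0$, so $D_A(S)=0$. If $J_Q\not\equiv0$, then $J_Q$ is the part of $\Delta$ of highest degree, and it does not vanish on $S$. We can then cut $S$ into finitely many cubes on each of which $P_R$ is injective for all large $R$, and sum \eqref{eq:values} over these cubes.
\end{proof}

\subsection{Combinations of Gaussians with small samples}
Let $M=\binom{m+d}{d}$ be the number of multi-indices with $|\nu|\le m$.

\begin{proposition}\label{prop:landau}
Let $A,B\subset\R^d$ have $R^{O(1)}$ points in the ball of radius $R\ge2$. Suppose that there are figures $S,\Sigma$ with
\begin{equation}\label{eq:deficit}
M\big(D_A(S)+D_B(\Sigma)\big)<|S|\,|\Sigma|.
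\end{equation}
Then both conclusions of Theorem \ref{thm:main} hold for $A$, $B$ and $m$.
\end{proposition}
\begin{proof}
Shrink the cubes of $S$ and $\Sigma$ slightly about their centres to get figures $S'$ and $\Sigma'$, and choose $\alpha>1$, in such a way that $\alpha^{-2d}|S'||\Sigma'|$ still exceeds the left side of \eqref{eq:deficit}. Since $\alpha>1$, we have
\begin{equation}\label{eq:riesz}
\Big\|\sum_{p,q\in\alpha\Z^d}c_{p,q}\varphi_{p,q}\Big\|_2^2\asymp\sum|c_{p,q}|^2.
\end{equation}
For $d=1$ this is the interpolation theorem of Seip and Wallst\'en \cite{SW}, applied to a lattice of density less than one. The general case follows by taking tensor products.

Consider the sums in \eqref{eq:riesz} that involve only $p\in RS'$ and $q\in R\Sigma'$. They form a space of dimension $(\alpha^{-2d}|S'||\Sigma'|+o(1))R^{2d}$. For large $R$ this exceeds the number of linear conditions
\[
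\partial^\nu f(a)=0,\quad\partial^\nu\widehat f(b)=0\qquad(a\in A\cap RS,\ b\in B\cap R\Sigma,\ |\nu|\le m).
\]
Let $f_R$ be a solution with $\|f_R\|_2=1$. By \eqref{eq:riesz} and the Cauchy--Schwarz inequality, its coefficients satisfy $\sum|c_{p,q}|\lesssim R^d$.

As $S'$ is a compact subset of the interior of $S$, there is $\kappa>0$ such that $|x-p|\ge\kappa(R+|x|)$ whenever $p\in RS'$ and $x\notin RS$. For such $x$ and $|\nu|\le m$ it follows that
\begin{equation}\label{eq:tail}
|\partial^\nu f_R(x)|\le C(R+|x|)^{d+m}e^{-\pi\kappa^2(R+|x|)^2}\le e^{-c(R^2+|x|^2)},
\end{equation}
if $c$ is small and $R$ is large. By \eqref{eq:gauss}, the same holds for $\widehat{f_R}$ outside $R\Sigma$. This proves \eqref{eq:small}.

Suppose now that \eqref{eq:formula} and \eqref{eq:growth} hold. By \eqref{eq:small} and the polynomial growth of $A$ and $B$, we have $|f_R(x)|\le C'_\varepsilon e^{\varepsilon|x|^2-cR^2}$ for all $x$ and all $0<\varepsilon<c$. Choose $\varepsilon$ so that $\varepsilon|x|^2\le cR^2/2$ on $RS$, and use \eqref{eq:tail} outside $RS$. We get $\|f_R\|_2\to0$, a contradiction.
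\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:main}]
There is a cube $\Sigma$ with $D_B(\Sigma)<\infty$, either by hypothesis or by Lemma \ref{lem:count}. Put $\eta=|\Sigma|/(2M)$. By homogeneity, the open set
\[
\{x:|J_{Q_A}(x)|<\eta\}\smallsetminus N_A
\]
has measure $\eta V(Q_A)$, which is infinite by Theorem \ref{thm:algebra}. It therefore contains a figure $S$ with $\eta|S|>D_B(\Sigma)$. Lemma \ref{lem:count} gives $D_A(S)\le\eta|S|$, and so
\[
M\big(D_A(S)+D_B(\Sigma)\big)<2M\eta|S|=|S||\Sigma|.
\]
Now apply Proposition \ref{prop:landau}.
\end{proof}

\begin{remark}\label{rem:plane}
The hypothesis $d\ge3$ was used only to know that $V(Q_A)=\infty$. For $d=2$, the number $V(Q)$ is finite exactly when the binary quadratic form $J_Q$ is definite. In that case every non-trivial linear combination of the two components of $Q$ is non-degenerate. It is also indefinite, since it can be deformed to its negative through such combinations. The discriminant, a form of signature $(2,1)$ on the space of binary quadratic forms, is thus positive definite on the span of the components. The orthogonal complement of this span is generated by a definite form, which we may take to be $x_1^2+x_2^2$ after a linear change of variables. The components of $Q$ then span the same space as $x_1^2-x_2^2$ and $2x_1x_2$. So $Q$ is linearly equivalent to $z\mapsto z^2$.
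\end{remark}

\begin{remark}
If two quadratic sets carry a formula of order zero, then $V(Q_A)V(Q_B)\le1$. To see this, note that both factors are finite, and that the integral of $|J_Q|$ over $\{|J_Q|<\eta\}$ is $\eta^2V(Q)/2$. Let $S$ exhaust $\{|J_{Q_A}|<V(Q_A)^{-1/2}\}\smallsetminus N_A$, and choose $\Sigma$ likewise. The left side of \eqref{eq:deficit} is then at most $1$, while the right side tends to $(V(Q_A)V(Q_B))^{1/2}$. The nodes $\pm\sqrt n$ have $V(Q_A)=V(Q_B)=1$.
\end{remark}

\section{Interpolation result via $r+1$ cusps}

We return to the setting of \S\ref{sec:intro-positive} and put $w(x):=\prod_j\jb{x_j}$. The proof of Theorem \ref{thm:positive} has two steps. First, the norms $\|w^2U_tf\|_2$ at $r+1$ times control $\|f\|_\Hh$. Second, each of these norms is controlled by the samples, up to a small multiple of $\|f\|_\Hh$. By density it suffices to prove the estimates for Schwartz functions.

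\subsection{A phase space estimate}
Write $v=(p,q)\in E\times E$ and $v_j=(p_j,q_j)$. Put $\ell_t(v)=p+tq$ for $t\in\R$ and $\ell_\infty(v)=q$, and let
\[
Gf(v):=\int_Ef(x)\overline{\varphi_{p,q}(x)}\,dx.
\]

\begin{lemma}\label{lem:phase}
For each $t\in\R\cup\{\infty\}$, the operators $U_t^{\pm1}$ are bounded on $\Hh$, and
\begin{align}
\|w^2U_tf\|_2^2&\asymp\int w(\ell_t(v))^4\,|Gf(v)|^2\,dv,\label{eq:marginal}\\
\|f\|_\Hh^2&\asymp\int\prod_j\jb{v_j}^4\,|Gf(v)|^2\,dv.\label{eq:phase}
\end{align}
\end{lemma}
\begin{proof}
Let $t\in\R$ and $\psi=U_t\varphi_{0,0}$, so that $|\psi|$ is a Gaussian. Up to a constant of modulus one,
\begin{equation}\label{eq:galileo}
U_t\varphi_{p,q}(x)=e^{2\pi iq\cdot x}\psi(x-p-tq).
\end{equation}
Since $U_t$ is unitary on $L^2$, the number $Gf(v)$ is the inner product of $U_tf$ with $U_t\varphi_{p,q}$. Substitute $y=p+tq$ and apply Plancherel's theorem in $q$. The right side of \eqref{eq:marginal} becomes
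\[
\iint w(y)^4\,|\psi(x-y)|^2\,|U_tf(x)|^2\,dy\,dx,
\]
and the integral of $w(y)^4|\psi(x-y)|^2$ over $y$ is comparable to $w(x)^4$. This proves \eqref{eq:marginal} for real $t$. The case $t=\infty$ follows from the case $t=0$ and \eqref{eq:gauss}.

For the remaining claims, first let $r=1$. Integration by parts gives
\[
\int\jb{x}^2|\nabla f|^2=d\int|f|^2-\operatorname{Re}\int\jb{x}^2\,\bar f\,\Delta f,
\]
so $\|f\|_\Hh^2\asymp\|w^2f\|_2^2+\|w^2\widehat f\|_2^2$. Now \eqref{eq:phase} follows from \eqref{eq:marginal} for $t=0,\infty$. The Fourier transform and its inverse are clearly bounded on $\Hh$. For real $t$, the boundedness of $U_t$ follows from \eqref{eq:marginal}, \eqref{eq:phase} and $|\widehat{U_tf}|=|\widehat f|$, and we have $U_t^{-1}=U_{-t}$.

For general $r$, both sides of \eqref{eq:phase} are squares of Hilbert tensor product norms, built from the corresponding norms on the factors $E_j$, and $U_t$ is a tensor product of operators. Equivalence of Hilbert norms and boundedness of operators pass to tensor products.
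\end{proof}

\begin{lemma}\label{lem:pigeon}
If $\#T=r+1$, then $\|f\|_\Hh^2\lesssim\sum_{t\in T}\|w^2U_tf\|_2^2$, with a constant depending only on $E$ and $T$.
\end{lemma}
\begin{proof}
For $t\ne t'$ the map $v_j\mapsto(\ell_t(v_j),\ell_{t'}(v_j))$ is invertible. So there is $c>0$ such that, for each $v$ and each $j$, at most one $t\in T$ satisfies $|\ell_t(v_j)|<c|v_j|$. There are only $r$ indices $j$. Hence for each $v$ some $t\in T$ satisfies $|\ell_t(v_j)|\ge c|v_j|$ for all $j$, and
\[
\prod_j\jb{v_j}^4\lesssim\sum_{t\in T}w(\ell_t(v))^4.
\]
Integrate this against $|Gf(v)|^2$ and use Lemma \ref{lem:phase}.
\end{proof}

\subsection{A sampling inequality}
\begin{lemma}\label{lem:sampling}
We have $\|f\|_\infty\lesssim\|f\|_\Hh$. If the lattice $\Lambda$ has covering radius at most $\delta\le1/36$, then
\begin{align}
\|w^2f\|_2^2&\le C\sum_{a\in\sqrt\Lambda}\omega(a)|f(a)|^2+C\delta^{1/2}\|f\|_\Hh^2,\label{eq:lower}\\
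\sum_{a\in\sqrt\Lambda}\omega(a)|f(a)|^2&\le C_\Lambda\|f\|_\Hh^2,\label{eq:upper}
\end{align}
where $C$ depends only on $E$.
\end{lemma}
\begin{proof}
For $c\in E$, let $\mathcal C_c$ be the cell defined by $|x_j-c_j|\le1/\jb{c_j}$ for all $j$. On it we have $\frac12\le\jb{x_j}/\jb{c_j}\le2$. We cover $E$ by countably many cells with bounded overlap. To do so, choose in each $E_j$ a maximal set of centres $c_j$ for which the balls of radii $1/(4\jb{c_j})$ are disjoint, and take products.

Let $\mathbb B$ be the product of the closed unit balls of the $E_j$. The substitution $x_j=c_j+y_j/\jb{c_j}$ turns the restriction of $f$ to $\mathcal C_c$ into a function $g_c$ on $\mathbb B$. Put
\[
\|g\|_*^2:=\sum_{|\nu_1|,\dots,|\nu_r|\le2}\|\partial_{y_1}^{\nu_1}\cdots\partial_{y_r}^{\nu_r}g\|^2_{L^2(\mathbb B)}.
\]
Changing variables and summing over the cells, we find
\begin{equation}\label{eq:cells}
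\sum_c\omega(c)\|g_c\|_{L^2(\mathbb B)}^2\asymp\|w^2f\|_2^2,\qquad\sum_c\omega(c)\|g_c\|_*^2\asymp\|f\|_\Hh^2.
\end{equation}
Since $d_j\le2$, the Sobolev space $H^2$ of the unit ball of $E_j$ embeds into $C^{0,1/2}$. The norm $\|\cdot\|_*$ is the tensor product of these $H^2$ norms, and evaluation at a point is a tensor product of evaluations. Changing one variable at a time, we get
\begin{equation}\label{eq:holder}
|g(y)|\lesssim\|g\|_*,\qquad|g(y)-g(y')|\lesssim|y-y'|^{1/2}\|g\|_*\qquad(y,y'\in\mathbb B).
\end{equation}
As $\omega\ge1$, this gives $\|f\|_\infty\lesssim\|f\|_\Hh$. On $\mathcal C_c$ we have $|x_j^2-c_j^2|\le3$, so a cell contains $O_\Lambda(1)$ points of $\sqrt\Lambda$. Hence \eqref{eq:upper} follows as well.

For \eqref{eq:lower} we show that the nodes are dense in each cell. Given $x\in E$, choose $\lambda\in\Lambda$ with $|\lambda_j-x_j^2-\delta|\le\delta$ for all $j$. Then $\lambda_j\ge0$ whenever $E_j=\R$. So $\lambda$ has a square root $a$, and we choose the signs so that $|a_j-x_j|\le|a_j+x_j|$. This also gives $|x_j|\le|a_j+x_j|$. From $|a_j-x_j||a_j+x_j|\le2\delta$ we conclude that
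\[
\jb{x_j}|a_j-x_j|\le(2\delta+4\delta^2)^{1/2}\le3\sqrt\delta.
\]
If $x\in\mathcal C_c$, this is a distance of at most $6\sqrt\delta$ in each coordinate $y_j$. Now let $y\in\mathbb B$, and apply the above to the point $x$ with coordinates $(1-6\sqrt\delta)y$. We obtain a node in $\mathcal C_c$ whose coordinates are within $O(\sqrt\delta)$ of $y$. By \eqref{eq:holder},
\[
\|g_c\|_{L^2(\mathbb B)}^2\lesssim\sum_{a\in\sqrt\Lambda\cap\mathcal C_c}|f(a)|^2+\delta^{1/2}\|g_c\|_*^2.
\]
Multiply by $\omega(c)$, sum over $c$ and use \eqref{eq:cells}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:positive} and Corollary \ref{cor:fields}}
Apply \eqref{eq:lower} to each $U_tf$. By Lemmas \ref{lem:phase} and \ref{lem:pigeon},
\[
\|f\|_\Hh^2\le C\sum_{t\in T}\sum_{a\in\sqrt\Lambda}\omega(a)|U_tf(a)|^2+C\delta^{1/2}\|f\|_\Hh^2,
\]
where $C$ depends only on $E$ and $T$. If $C\delta^{1/2}\le\frac12$, the last term can be absorbed. Together with \eqref{eq:upper}, this proves \eqref{eq:frame}.

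The map $f\mapsto(\omega(a)^{1/2}U_tf(a))_{t,a}$ from $\Hh$ to $\ell^2(T\times\sqrt\Lambda)$ therefore has a bounded left inverse $\Phi$. Let $e_{t,a}$ be the standard basis vectors, and put $u_{t,a}=\omega(a)^{1/2}\Phi(e_{t,a})$. Then \eqref{eq:expansion} holds in $\Hh$, hence uniformly, and $\|u_{t,a}\|_\Hh\lesssim\omega(a)^{1/2}$. For Schwartz functions the samples decay rapidly, which gives absolute convergence. This proves Theorem \ref{thm:positive}.

For the corollary, note that the Euclidean dual of $\Oo_K^\vee\subset E$ is obtained from $\Oo_K$ by conjugating and doubling the complex coordinates. Its non-zero vectors have length at least one, since a non-zero algebraic integer has a conjugate of modulus at least one. By the transference theorem \cite{B}, the covering radius of a lattice times the length of a shortest non-zero dual vector is at most $d/2$. So $\Oo_K^\vee$ has covering radius at most $d/2$.

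There are finitely many $E$ of dimension $d$. We can thus choose an even integer $\tau=\tau(d)$ such that Theorem \ref{thm:positive} applies to $\tau^{-1}\Oo_K^\vee$ and the times $0,1,\dots,r$. The dilation $f_\tau(x)=f(\sqrt\tau x)$ is an automorphism of $\Hh$, and $U_tf_\tau(x)=U_{\tau t}f(\sqrt\tau x)$. Applying the theorem to $f_\tau$ gives the corollary. \qed

\begin{remark}
Let $K$ be totally real, so that $r=d$. For $z$ in the product of $d$ upper half planes, put $g(z,x)=e^{\pi i\sum_jz_jx_j^2}$. The generating series $F_t(z,x)=\sum_au_{t,a}(x)g(z,a)$ are holomorphic and $2\Oo_K$-periodic in $z$. Applied to $g(z,\cdot)$, Corollary \ref{cor:fields} reads
\[
g(z,x)=\sum_{t\in\{0,\tau,\dots,d\tau\}}\ \prod_{j=1}^d(1+tz_j)^{-1/2}\;F_t\Big(\frac z{1+tz},x\Big).
\]
This is the functional equation \cite[(4.3)]{RS}, with $d+1$ points of $\Pp^1(K)$ in place of the two cusps $0$ and $\infty$.
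\end{remark}

\subsection{Optimality of the number of times}
\begin{proposition}\label{prop:optimal}
Let $T=\{t_1,\dots,t_N\}$ with $1\le N\le r$.
\begin{enumerate}[(i)]
\item There are no sets $A_t\subset E$ and weights $\omega_t\ge0$ for which $\|f\|_\Hh^2\asymp\sum_{t\in T}\sum_{a\in A_t}\omega_t(a)|U_tf(a)|^2$.
\item If $\Lambda$ is contained in a product of lattices $\Lambda_j\subset E_j$, then some non-zero $f\in\Ss(E)$ has $U_tf=0$ on $\sqrt\Lambda$ for all $t\in T$.
\item For all lattices outside a meagre set, there is no $k\ge1$ such that $\|f\|_2\le k\sup_{t\in T,\,a\in\sqrt\Lambda}\jb{a}^k|U_tf(a)|$ for all $f\in\Ss(E)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Suppose that such sets and weights exist. Testing on $U_t^{-1}\varphi_{c,0}$ shows that the points of $A_t$ within distance one of $c$ have total weight $O(w(c)^4)$. Now take $f=\varphi_{p,q}$ and $v=(p,q)$. By \eqref{eq:galileo} and \eqref{eq:gauss}, $|U_tf|$ is a Gaussian of fixed shape centred at $\ell_t(v)$. Likewise $|Gf|$ is a Gaussian centred at $v$. With \eqref{eq:phase} we obtain
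\[
\prod_j\jb{v_j}^4\lesssim\sum_{t\in T}w(\ell_t(v))^4.
\]
Choose $v$ with $|v_j|=R$ and $\ell_{t_j}(v_j)=0$ for $j\le N$, and $v_j=0$ for $j>N$. The inequality gives $R^{4N}\lesssim R^{4N-4}$, which is false for large $R$.

(ii) Take $f=f_1\otimes\dots\otimes f_r$, where for $j\le N$ the function $U_{t_j}f_j$ is a smooth bump supported away from $\sqrt{\Lambda_j}$.

(iii) Fix an integer $k$. For each $f$, the supremum is upper semicontinuous in $\Lambda$, because the functions $U_tf$ decay rapidly and limits of nodes are nodes. So the lattices that satisfy the inequality for all $f$ form a closed set. By (ii), this set contains no lattice with rational coordinates, and such lattices are dense.
\end{proof}

\begin{remark}
For two times and $r\ge2$, the failure is exponential for every lattice. Indeed, $|\widehat{U_tf}|=|\widehat f|$ for real $t$, and
\[
|U_sh(x)|=|s|^{-d/2}\,\big|\widehat{h_s}(x/s)\big|,\qquad h_s(y)=e^{\pi i|y|^2/s}h(y),\quad s\in\R\smallsetminus\{0\}.
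\]
So sampling at two times amounts to sampling a function and its Fourier transform on dilates of $\sqrt\Lambda$. Theorem \ref{thm:main} and Remark \ref{rem:plane} then give functions of norm one with exponentially small samples. For fields with two archimedean places, such as real quadratic fields, the least number of times is therefore exactly three, even if one allows a polynomial loss in \eqref{eq:frame}.
\end{remark}

\end{document}
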